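\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set-up}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\per}{\mathbf{t}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[CMC surfaces of every genus in Berger hemispheres]{Embedded constant mean curvature surfaces of every genus in hemispheres of Berger spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\kappa>8\tau^2>0$. We show that for every genus $g\geq2$ and every sufficiently large $H$, an open hemisphere of the Berger sphere $\mathbb{E}^3(\kappa,\tau)$ contains closed embedded surfaces of genus $g$ and constant mean curvature $H$. The number of their congruence classes tends to infinity with $H$. Together with the rotational tori of Liu and Ma, this shows that the Alexandrov conjecture of Fern\'andez and Mira fails in every positive genus. We also prove that for $\kappa\leq8\tau^2$ no hemisphere contains a rotational torus of constant mean curvature.
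\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

By a theorem of Alexandrov, the round spheres are the only closed embedded surfaces of constant mean curvature (CMC) in $\R^3$, in $\mathbb{H}^3$ and in an open hemisphere of $\Sph^3$ \cite{Ale56}. The proof uses reflections. The homogeneous spaces $\mathbb{E}^3(\kappa,\tau)$ with $\tau\neq0$ and $\kappa\neq4\tau^2$ have none, and deciding whether the theorem survives in them is a central problem in the subject.

\medskip

\noindent\textbf{The topology of CMC surfaces in Berger hemispheres.} Fern\'andez and Mira conjectured that it does survive in the Heisenberg group $\mathrm{Nil}_3$, in the universal cover of $\mathrm{PSL}_2(\R)$, and in hemispheres of Berger spheres \cite[Section~4.5]{FM10}. Liu and Ma \cite{LM26} refuted the last case for $\kappa>8\tau^2$ by finding embedded rotational tori in a hemisphere. Their examples leave room for a corrected conjecture: a closed embedded CMC surface in a hemisphere might still have to be rotational, or at least have bounded genus. We show that no such correction is possible.

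\begin{thm}[Every genus occurs]\label{thm:main}
Let $\kappa>8\tau^2>0$ and let $g\geq2$ be an integer. There exists $H_g>0$ such that for every $H\geq H_g$, the open hemisphere $\{\operatorname{Re}z>0\}$ of $\mathbb{E}^3(\kappa,\tau)$ contains a smooth closed embedded surface of genus $g$ with constant mean curvature $H$.

Moreover, for each $k\geq1$ and all sufficiently large $H$, it contains at least $k$ pairwise non-congruent such surfaces.
\end{thm}

The small rotational spheres have genus zero and the tori of \cite{LM26} have genus one. Hence every closed orientable surface embeds in the hemisphere with any sufficiently large constant mean curvature. To our knowledge, no example of genus at least two was known.

It is asked in \cite[Section~1]{LM26} whether the rotational tori persist outside the range $\kappa>8\tau^2$. A short argument shows that they do not.

\begin{thm}[The rotational threshold]\label{thm:rot}
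If $0<\kappa\leq8\tau^2$, then no open hemisphere of $\mathbb{E}^3(\kappa,\tau)$ contains an immersed rotational torus of constant mean curvature.
\end{thm}

\noindent\textbf{Strategy.} For $\kappa>8\tau^2$ the hemisphere contains a closed geodesic, namely the longest of the rotation orbits. A geodesic polygon just outside it is pushed outwards, and one just inside it is pushed inwards. Joining two such polygons by radial rungs therefore gives a weighted geodesic net in equilibrium. A ladder with $n\geq2$ rungs has first Betti number $n+1$, and an outer polygon with one diameter has first Betti number $2$ (Proposition~\ref{prop:nets}).

We then replace each edge by a tube modelled on a Delaunay unduloid and each vertex by a triunduloid (Proposition~\ref{prop:gluing}). The necksizes stay fixed on the scale $1/H$, so a tube consists of a number of periods proportional to $H$. We control the errors along it by the conservation of force. The period of an unduloid depends on its force, and this absorbs the mismatch between the length of an edge and an integer number of periods. This is why all large values of $H$ occur.

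\medskip

\noindent\textbf{Relation to earlier gluing constructions.} Building CMC surfaces in $\R^3$ from a balanced graph is due to Kapouleas \cite{Kap90}. We borrow from him the idea of solving the equation up to finitely many error terms and removing these by a fixed point argument. Our separate treatment of the low Fourier modes on an unduloid follows Mazzeo and Pacard \cite{MP01}; for end-to-end gluing in $\R^3$ see \cite{JP05}. Tubes around closed geodesics were constructed in \cite{MP05}, and condensation on Steiner networks was suggested in \cite{MMP06}. Butscher and Mazzeo \cite{BM12} and Butscher \cite{But09} obtained sequences of CMC surfaces condensing to segments and to networks of curves. Their constructions are driven by the scalar curvature, which is constant in a Berger sphere. Embedded triunduloids with small necks go back to \cite{Kap90}; see also \cite{Tra20}. We need them with exactly prescribed forces and symmetries, so we include a proof (Lemma~\ref{lem:vertex}).

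\medskip

\noindent\textbf{Scope.} This paper does not settle the conjecture of \cite{FM10} in $\mathrm{Nil}_3$ or in the universal cover of $\mathrm{PSL}_2(\R)$. In $\mathrm{Nil}_3$, Espinar and Mira have recently proved that weakly stable closed CMC surfaces are spheres \cite{EM26}. For $\kappa\leq8\tau^2$ we treat only rotational surfaces. Our constant $H_g$ is not explicit and depends on $g$, which suggests the following question.

\begin{ques}\label{ques:genus}
Can a Berger hemisphere contain closed embedded surfaces of unbounded genus, all with the same constant mean curvature?
\end{ques}

\section{Preliminaries}\label{sec:preliminaries}

This section fixes the notation and collects the facts on unduloids and triunduloids that we use.

\begin{setup}\label{setup:berger}
Write the points of $\Sph^3\subset\mathbb{C}^2$ as $(z,w)=(\cos r\,e^{i\alpha},\sin r\,e^{i\beta})$, and put $s=\sin r$, $c=\cos r$. After a homothety \cite[Lemma~2.2]{LM26} we may assume $\kappa=4$ and $\tau>0$. The metric is then
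\[
g_\tau=dr^2+c^2\,d\alpha^2+s^2\,d\beta^2+(\tau^2-1)(c^2\,d\alpha+s^2\,d\beta)^2,
\]
and $\kappa>8\tau^2$ means $\tau^2<\frac12$. Hemispheres are those of the round sphere. The group $\mathrm{U}(2)$ and the conjugation $\iota(z,w)=(\bar z,\bar w)$ act by isometries. A surface is \emph{rotational} if it is invariant under all $\Phi_\theta(z,w)=(z,e^{i\theta}w)$.
\end{setup}

\begin{setup}\label{setup:euclid}
For a surface in $\R^3$, let $y$ be the position vector, $\nu$ the inward unit normal, $H$ the average of the principal curvatures, and $L=\Delta+|A|^2$ the Jacobi operator. Thus $Lu$ is the derivative of $2H$ along $u\nu$. The \emph{force} of a closed curve $C$ with unit conormal $\eta$ is
\[
F(C)=\frac1{2\pi}\int_C(\eta\,|dy|-y\times dy),
\]
where $C$ is oriented as the boundary of the side out of which $\eta$ points. By Stokes' theorem, every compact domain $S$ satisfies
\begin{equation}\label{eq:stokes}
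F(\partial S)=\frac1{2\pi}\int_S2(H-1)\,\nu\,dA .
\end{equation}

For $f\in\R^3$ with $0<|f|<\frac14$, let $D_f$ be the unduloid with $H=1$, axis $\R f$, force $f$ and a neck centred at the origin. Its axial coordinate $x$ and its radius $\omega$ are functions of a conformal coordinate $\sigma$, with $x'=\omega^2+|f|$ and $\omega'^2+x'^2=\omega^2$. The metric is $\omega^2(d\sigma^2+d\theta^2)$, and $\omega$ oscillates between the two roots of $\omega(1-\omega)=|f|$. We have
\begin{equation}\label{eq:jacobi}
\omega^2L=\partial_\sigma^2+\partial_\theta^2+V,\qquad V=2\omega^2+2|f|^2\omega^{-2}\in(0,2).
\end{equation}
The period vector is $\per(f)=T(|f|)f/|f|$, where $T(a)=\int_0^{2\pi}(\frac14\cos^2\vartheta+a\sin^2\vartheta)^{1/2}d\vartheta$. In particular
\begin{equation}\label{eq:period}
0<a\,T'(a)\leq2\sqrt a .
\end{equation}
The \emph{low part} of a function on $D_f$ is its projection to the Fourier modes $0,\pm1$ in $\theta$. A function equal to its low part is called \emph{low}.
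\end{setup}

For $\lambda=(\lambda',\lambda'')\in\R^3\times\R^3$, let $J_\lambda$ be the normal velocity at $t=0$ of the family $\per(f)+t\lambda'+D_{f+t\lambda''}$. Fix a smooth function $\chi$ of $x/T(|f|)$ which is $0$ for $x/T\leq\frac13$ and $1$ for $x/T\geq\frac23$. Put
\[
w(\lambda)=L(\chi J_\lambda).
\]
This function is supported in the period $\{0<x<T\}$.

\begin{lem}[Jacobi fields of unduloids]\label{lem:unduloid}
The following statements hold on $D_f$.
\begin{enumerate}
\item $\frac1{2\pi}\int w(\lambda)\,\nu\,dA=\lambda''$.
\item The map $\lambda\mapsto J_\lambda$ is an isomorphism onto the space of low Jacobi fields.
\item A Jacobi field bounded by $Ce^{|x|}$ is low.
\item A low Jacobi field which tends to zero along one end vanishes.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), differentiate \eqref{eq:stokes} on one period along $\chi J_\lambda\nu$. The force of one boundary circle does not change, and that of the other changes at rate $\lambda''$.

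The fields $J_\lambda$ are low by rotational symmetry. If $J_\lambda=0$, then $\lambda''=0$ by (1). Hence $\langle\lambda',\nu\rangle=0$ and $\lambda'=0$. Low Jacobi fields solve three second order ODEs, so (2) follows by counting dimensions.

By \eqref{eq:jacobi}, a Fourier coefficient of order $j\geq2$ solves $u''=(j^2-V)u$ with $j^2-V>2$. If nonzero, it grows at least like $e^{\sqrt2|\sigma|}$ in one direction. Since $0<x'<1$, this proves (3).

Finally, $J_\lambda(y+\per(f))-J_\lambda(y)=\langle d\per(\lambda''),\nu\rangle$ is periodic. If $J_\lambda$ tends to zero along an end, this difference vanishes. Then $J_\lambda$ is itself periodic, and (4) follows.
\end{proof}

A \emph{triunduloid} is a properly Alexandrov embedded surface in $\R^3$ with $H=1$, genus zero and three labelled ends.

\begin{thm}[Known facts on triunduloids]\label{thm:known}
Let $M$ be a triunduloid.
\begin{enumerate}
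\item Each end of $M$ converges exponentially to an unduloid, and the three forces add up to zero \cite{KKS89}.
\item The space of triunduloids modulo orientation-preserving motions is homeomorphic to the space of triples of distinct points of $\Sph^2$ modulo rotations. The three spherical distances are the asymptotic neck circumferences \cite[Main Theorem]{GKS03}.
\item $M$ has no nonzero Jacobi field in $L^2$ \cite{GKKRS09}. Consequently \cite{KMP96}, for small $\gamma>0$ the Jacobi fields of size $O(e^{\gamma|y|})$ form a space of dimension $9$. Also, the triunduloids near $M$ form a $9$-dimensional manifold, on which the asymptotic unduloids vary continuously and the convergence in $(1)$ is uniform.
\end{enumerate}
\end{thm}

\section{The vertex model}\label{sec:vertex}

Here we construct the surfaces to be placed at the vertices of a net. Let $u_1,u_2,u_3$ be unit vectors with mutual angles greater than $\pi/3$. Let $m_i>0$ satisfy $\sum m_iu_i=0$, and let $\Gamma_0$ be the finite group of orthogonal maps permuting the vectors $m_iu_i$.

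\begin{lem}[Prescribed forces]\label{lem:vertex}
For every small $\varepsilon>0$ there is a $\Gamma_0$-invariant embedded triunduloid $M^0$ whose ends have the forces $\varepsilon m_iu_i$.
\end{lem}

\begin{proof}
The proof has three steps. All choices are made $\Gamma_0$-equivariantly.

\medskip

\noindent\textbf{Step 1.} We set up the equation.

Let $U_i(\sigma,\theta)$ parametrize the unduloid with axis $\R u_i$ and force $\varepsilon m_iu_i$ whose bulge $\{\sigma=0\}$ is centred at the origin, with $\sigma$ increasing towards $u_i$. On bounded $\sigma$-intervals, $U_i$ depends smoothly on $\varepsilon\geq0$. For $\varepsilon=0$ it parametrizes $\Sph^2\setminus\{\pm u_i\}$, and we use it as a chart there. Choose $\sigma_0$ so that the three caps $\{\sigma\geq\sigma_0\}$ are disjoint. Let $\chi_i$ be a cutoff supported in the $i$-th cap and equal to $1$ for $\sigma\geq\sigma_0+1$. For small $b=(b_1,b_2,b_3)\in(\R^3)^3$, define an immersion of $\Sph^2\setminus\{u_1,u_2,u_3\}$ by
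\[
Y_b=\Big(1-\sum\chi_i\Big)\mathrm{id}+\sum\chi_i\,(U_i+b_i).
\]
Extend $\omega$ from the ends to the positive function $1-\sum\chi_i+\sum\chi_i\omega$, and let $\cL_\varepsilon$ be $\omega^2$ times the Jacobi operator of $Y_0$. Fix a nonzero cutoff $\psi\geq0$ supported outside the caps, and let $\nu_0$ be the normal of $\Sph^2$. We solve
\begin{equation}\label{eq:vertex}
2\omega^2\big(H(Y_b+u\nu)-1\big)=\psi\,\langle\lambda,\nu_0\rangle
\end{equation}
for $(u,b,\lambda)$ with $\lambda\in\R^3$. We use H\"older norms for the cylindrical metric on the ends, with weight $e^{-4\sigma/3}$.

At $(0,0,0)$ the error is $O(\varepsilon)$ and has fixed compact support. The left side depends on $b$ only where $d\chi_i\neq0$. After scaling by $1/\omega$, the ends have uniformly bounded geometry. So the nonlinear terms there have the form $\omega\,Q(u/\omega)$, where $Q$ is at least quadratic in its argument and the first two derivatives of it, uniformly in $\varepsilon$. Since $|\omega'|\leq\omega$, we have $\omega\geq e^{-\sigma}/2$. Hence these terms are uniformly quadratic in the weighted norms.

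\medskip

\noindent\textbf{Step 2.} We find a right inverse, bounded independently of $\varepsilon$, for
\[
(u,b,\lambda)\longmapsto\cL_\varepsilon u+\cL_0\Big(\sum\chi_i\langle b_i,\nu_0\rangle\Big)-\psi\langle\lambda,\nu_0\rangle .
\]
This differs from the linearization of \eqref{eq:vertex} by $O(\varepsilon)$.

Given a right side $\phi$, first solve $\cL_\varepsilon u=\phi$ on each half-cylinder $\{\sigma\geq\sigma_0+1\}$. For the modes $j=0,1$ we have $|1+j^2-V|\leq2$, so the fundamental solution of the ODE is bounded by $e^{|\sigma-\sigma'|}$. As $\frac43>1$, we may integrate from infinity. For the remaining modes we impose zero boundary values. Since $j^2-V>2>(\frac43)^2$, a multiple of $e^{-4\sigma/3}$ is a barrier for the $L^2$ norm on circles. Cutting off these solutions gives a function $v_1$, with uniform bounds by Schauder theory, such that $\phi_1=\phi-\cL_\varepsilon v_1$ is supported in a fixed compact set.

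The kernel of $\Delta+2$ on $\Sph^2$ consists of the linear functions. So we can choose $\lambda$ such that $\cL_0v=\phi_1+\psi\langle\lambda,\nu_0\rangle$ has a solution $v$ on the whole sphere. Choose $b_i$ so that $v-\langle b_i,\nu_0\rangle$ vanishes to second order at $u_i$. Then $v_2=v-\sum\chi_i\langle b_i,\nu_0\rangle$ is $O(e^{-2\sigma})$. The coefficients of $\cL_\varepsilon$ are uniformly bounded and converge locally smoothly to those of $\cL_0$. Hence $(\cL_\varepsilon-\cL_0)v_2$ has weighted norm $o(1)\|\phi\|$. Thus $(v_1+v_2,b,\lambda)$ is an approximate right inverse, and a Neumann series makes it exact.

\medskip

\noindent\textbf{Step 3.} We solve the equation and check that $\lambda=0$.

The contraction principle gives a $\Gamma_0$-invariant solution of \eqref{eq:vertex} of norm $O(\varepsilon)$. Its ends are asymptotic to $U_i+b_i$, whose forces $\varepsilon m_iu_i$ add up to zero. By \eqref{eq:stokes}, the integral of $\psi\langle\lambda,\nu_0\rangle\nu$ over the surface vanishes. As $\nu$ is close to $\nu_0$ on the support of $\psi$, we get $\lambda=0$. So $H=1$.

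As $\varepsilon\to0$, the surface $Y_b$ converges to the unit sphere together with three chains of unit spheres along the rays $\R_+u_i$. The angle condition keeps different chains a definite distance apart. So $Y_b$ is embedded. Its normal injectivity radius is at least $\varepsilon/C$ everywhere, and is bounded below independently of $\varepsilon$ on each fixed compact part of the punctured sphere. Since $|u|\leq C\varepsilon e^{-4\sigma/3}$, the normal graph is embedded as well.
\end{proof}

\begin{lem}[Nearby forces]\label{lem:family}
Let $\varepsilon$ be small. After a translation, $M^0$ belongs to a continuous $\Gamma_0$-equivariant family of triunduloids $M(\mathbf f)$, indexed by the triples $\mathbf f$ with sum zero near $(\varepsilon m_iu_i)$, such that $M(\mathbf f)$ has forces $\mathbf f$. There are $C,\gamma_0>0$ such that, at distance $R$ from the origin, each end of $M(\mathbf f)$ is within $Ce^{-\gamma_0R}$ of its asymptotic unduloid in $C^4$.
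\end{lem}

\begin{proof}
The $u_i$ are not collinear, so the $m_i$ satisfy the strict triangle inequalities. The neck circumferences of $M^0$ are $2\pi\varepsilon m_i(1+o(1))$. Hence its classifying triple in Theorem~\ref{thm:known}(2) does not lie on a great circle, and the three necksizes are local coordinates on the moduli space. The necksizes determine the lengths of the forces, and so the force triangle up to a rotation. Thus the forces are local coordinates on triunduloids modulo translations. We fix the translation by requiring the origin to minimize the sum of the squared distances to the three axes. Equivariance follows from local uniqueness, and the last assertion from Theorem~\ref{thm:known}(3).
\end{proof}

\section{Gluing along a rigid net}\label{sec:gluing}

The purpose of this section is to turn a geodesic net into a CMC surface. Let $X$ be a closed Riemannian $3$-manifold, and let $\Gamma$ be a finite group of isometries of $X$.

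\begin{defn}[Rigid nets]\label{defn:net}
A \emph{balanced net} is a finite connected trivalent graph $\cN$ embedded in $X$, with weights $m_e>0$ on its edges, such that:
\begin{enumerate}
\item $\cN$ and its weights are $\Gamma$-invariant;
\item each edge is a geodesic segment whose endpoints are distinct and not conjugate along it;
\item at each vertex, the unit vectors $u_e$ pointing along the three edges satisfy $\sum m_eu_e=0$ and make angles greater than $\pi/3$.
\end{enumerate}
By (2), the length $\ell_e$ of an edge is a smooth function of small displacements of the vertices. The net is \emph{rigid} if zero is the only $\Gamma$-invariant infinitesimal displacement of the vertices annihilated by every $d\ell_e$.
\end{defn}

\begin{prop}[Gluing]\label{prop:gluing}
Let $\cN$ be a rigid balanced net. For every sufficiently large $H$ there is a closed embedded surface $\Sigma_H\subset X$ with constant mean curvature $H$ whose genus is the first Betti number of $\cN$. As $H\to\infty$, $\Sigma_H$ converges to $\cN$ in the Hausdorff distance.
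\end{prop}

\begin{proof}
We divide the proof into six steps. Cut each edge $e$ at its midpoint into two half-edges $h,h'$, each oriented away from its vertex. The letter $P$ denotes parallel transport along the evident geodesic. All constructions are $\Gamma$-equivariant.

\medskip

\noindent\textbf{Step 1.} We study the limiting equations and fix the necksizes.

Let $\mathcal Z$ be the manifold of $\Gamma$-invariant families $\zeta=((p_v),(f_h))$, where $p_v\in X$ is near the vertex $v$, $f_h\in T_{p_v}X$ for $h$ starting at $v$, and the three $f_h$ at each vertex add up to zero. For small $\varepsilon>0$, let $\zeta^0$ be given by $p_v=v$ and $f_h=\varepsilon m_eu_e$. Put $L_e=\ell_e/(2T(\varepsilon m_e))$, with $\ell_e$ evaluated on $\cN$.

Suppose that for each $h$ we are given a point $q_h$ near the midpoint of its edge and a vector $k_h\in T_{q_h}X$. Using normal coordinates and parallel transport at that midpoint, define the \emph{defect} to be the family
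\[
(q_h-q_{h'})+(k_h+k_{h'}).
\]
It vanishes exactly when $q_h=q_{h'}$ and $k_h=-k_{h'}$ for all $h$. Let $\cC_0(\zeta)$ be the defect of
\[
q_h=\exp_{p_v}\big(L_e\per(f_h)\big),\qquad k_h=Pf_h .
\]
Then $\cC_0(\zeta^0)=0$. We claim that $\Lambda=d\cC_0(\zeta^0)$ is invertible for small $\varepsilon$.

Its source and target are both isomorphic to the space of $\Gamma$-invariant families of one vector per half-edge; for the source, use $(\dot p,\dot f)\mapsto(\dot p_v+\dot f_h)$. So it suffices to prove injectivity. For an element of the kernel, the Jacobi fields along $h$ and $h'$ join to a Jacobi field along $e$, which is determined by $\dot p$. Also $|f_h|$ and $|f_{h'}|$ have the same derivative $\dot a_e$. The length of the edge is $2L_eT(|f_h|)$, and the forces stay balanced. Therefore
\[
d\ell_e(\dot p)=d_e\,\dot a_e,\qquad
\varepsilon\operatorname{Hess}\Big(\sum m_e\ell_e\Big)(\dot p,\cdot)+\sum\dot a_e\,d\ell_e=0,
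\]
where $d_e=2L_eT'(\varepsilon m_e)>0$. Evaluating the second equation on $\dot p$ gives
\[
\operatorname{Hess}\Big(\sum m_e\ell_e\Big)(\dot p,\dot p)+\sum\frac{d\ell_e(\dot p)^2}{\varepsilon d_e}=0 .
\]
By \eqref{eq:period}, $\varepsilon d_e\to0$ as $\varepsilon\to0$. By rigidity, the left side is then a positive definite form in $\dot p$. So $\dot p=0$, hence $\dot a_e=0$, and the claim follows.

Fix $\varepsilon$ so small that this holds and that Lemmas~\ref{lem:vertex} and~\ref{lem:family} apply at every vertex $v$. Write $M^0_v$ and $M_v(\mathbf f)$ for the resulting triunduloids. Fix $\gamma\in(0,1)$ as in Theorem~\ref{thm:known}(3), and a compact interval $I\subset(0,\frac14)$ containing all $\varepsilon m_e$ in its interior. From now on, constants depend only on these data.

\medskip

\noindent\textbf{Step 2.} We build approximate solutions.

Let $\delta>0$ be small and define $R$ by $e^{-\gamma_0R}=\delta^2$. Let $\rho=1/H$ be small in terms of $\delta$, so that any term $C(R)\rho$ is at most $\delta^2$. We multiply the metric by $\rho^{-2}$ and look for a surface of mean curvature $1$. Define charts by $E_p(y)=\exp_p(\rho y)$, where $\exp$ belongs to the original metric. On a bounded set, the new metric is Euclidean up to $O(\rho^2)$ in these charts. The transition maps between nearby charts are the Euclidean motions given by parallel transport, again up to $O(\rho^2)$.

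Put $N_h=\lfloor L_e/\rho\rfloor$. A \emph{configuration} consists of $\zeta\in\mathcal Z$ with $|\zeta-\zeta^0|\leq\delta$ and a $\Gamma$-invariant family of \emph{beads}
\[
(c_{h,i},f_{h,i}),\qquad 0\leq i\leq N_h,\quad c_{h,i}\in X,\quad f_{h,i}\in T_{c_{h,i}}X,\quad|f_{h,i}|\in I,
\]
subject to three conditions. We omit $h$ when possible.
\begin{enumerate}
\item The first bead is $c_0=E_{p_v}(y_h)$, $f_0=Pf_h$. Here $y_h$ is the centre of a neck of the unduloid asymptotic to the end $h$ of $M_v(\mathbf f)$. It is chosen continuously in $\zeta$ and with $\big||y_h|-R\big|\leq C$.
\item The last beads of $h$ and $h'$ have the same position and opposite vectors.
\item The \emph{mismatches} $\xi_i=E_{c_i}^{-1}(c_{i+1})-\per(f_i)$ and $\varphi_i=P^{-1}f_{i+1}-f_i$ have norm at most $\delta$.
\end{enumerate}

A configuration determines a closed immersed surface $\Sigma$. Near $p_v$ we take $E_{p_v}(M_v(\mathbf f))$, cut off at the three necks near the $y_h$, and call it a \emph{core}. Near the neck of the $i$-th bead, for $i\geq1$, we take $E_{c_i}(D_{f_i})$. The part between two consecutive necks is a \emph{cell}. In the chart $E_{c_i}$, the model at the far end of the $i$-th cell is the normal graph over $D_{f_i}$ of $J_{(\xi_i,\varphi_i)}+O(\delta^2)$. The model at the near end is the graph of $0$ if $i\geq1$, and of a function $O(\delta^2)$ if $i=0$. We interpolate between the two graphs with $\chi$.

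Let $w_i(\lambda)$ be the function $w(\lambda)$ of $D_{f_i}$, regarded as a function on the $i$-th cell. Put $W=\min\{1,e^{\gamma(|y|-R)}\}$ on the cores and $W=1$ on the cells, and define
\[
\|u\|_k=\sup_{p\in\Sigma}W(p)^{-1}\|u\|_{C^{k,1/2}(B_1(p))}.
\]
On the cores, the only error in the mean curvature comes from the metric. Hence
\begin{equation}\label{eq:error}
\Big\|2(H_\Sigma-1)-\sum w_i(\xi_i,\varphi_i)\Big\|_0\leq C\delta^2,
\end{equation}
where the sum is over all cells.

\medskip

\noindent\textbf{Step 3.} We invert the linearized equation, uniformly in the number of cells.

Impose two sets of conditions on a function $u$ on $\Sigma$.
\begin{enumerate}
\item[(a)] The low parts of $u$ and $\partial_\sigma u$ vanish on the neck of each bead with $i\geq1$.
\item[(b)] On each core, $\int\psi_v\,u\,J=0$ for all $J$ in the $9$-dimensional space of Jacobi fields of $M^0_v$ from Theorem~\ref{thm:known}(3).
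\end{enumerate}
In (b), $\psi_v\geq0$ is a fixed nonzero cutoff on $M^0_v$, on whose support the core is a graph over $M^0_v$. We claim that for small $\delta$, and $\rho$ small in terms of $\delta$, all such $u$ and all families $(\lambda_i)$ satisfy
\begin{equation}\label{eq:linear}
\|u\|_2+\max|\lambda_i|\leq C\,\Big\|L_\Sigma u-\sum w_i(\lambda_i)\Big\|_0,
\end{equation}
where $L_\Sigma$ is the Jacobi operator of $\Sigma$.

If not, there is a sequence with $\delta\to0$ and $\rho\to0$ as fast as we wish, along which the left side is $1$ and the norm on the right tends to $0$. By Schauder estimates, either $|u|/W$ is bounded below at some point, or $|\lambda_i|$ is bounded below on some cell. Centre the surfaces there, divide by the value of $W$, and pass to a limit, which is nontrivial. There are three cases.

\textbf{Case 1.} The centres stay at bounded distance from a vertex. The limit is a Jacobi field of size $O(e^{\gamma|y|})$ on $M^0_v$ which satisfies (b). So $\int\psi_vu^2=0$, and $u=0$ by unique continuation.

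\textbf{Case 2.} The centres lie in a core and move away from both the vertex and the cells. The limit is a Jacobi field on an unduloid, bounded by $Ce^{\gamma x}$. It vanishes by Lemma~\ref{lem:unduloid}(3) and (4).

\textbf{Case 3.} The centres stay at bounded distance from the cells. The limit is a bounded function on an unduloid with $Lu=\sum w_i(\lambda_i)$. Either every period is a cell, or the cells fill $\{x\geq0\}$ and $|u|\leq Ce^{\gamma x}$ for $x<0$. In the latter situation, the low part of $u$ vanishes for $x\leq0$ by Lemma~\ref{lem:unduloid}(4). In both situations, then, the low part has zero Cauchy data at both ends of every cell. The data at the near end show that it equals $\chi J_{\lambda_i}$ on the cell. The data at the far end then give $J_{\lambda_i}=0$. So all $\lambda_i$ vanish, and $u$ is a bounded Jacobi field with zero low part. By Lemma~\ref{lem:unduloid}(3), $u=0$.

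Each case is a contradiction, which proves \eqref{eq:linear}.

Let $n_V$ and $n_E$ be the numbers of vertices and edges, so that $3n_V=2n_E$. The number of conditions in (a) and (b) is
\[
6\Big(\sum N_h-n_E\Big)+9n_V=6\sum N_h .
\]
This is the number of scalar unknowns in $(\lambda_i)$. Hence $(u,\lambda)\mapsto L_\Sigma u-\sum w_i(\lambda_i)$ has index zero, and by \eqref{eq:linear} it is an isomorphism.

\medskip

\noindent\textbf{Step 4.} We reduce the CMC equation to a finite system.

The surfaces $\Sigma$ have uniformly bounded geometry, and $W\leq1$. So the nonlinear terms of the mean curvature are uniformly quadratic in our norms. By \eqref{eq:error}, \eqref{eq:linear} and the contraction principle, there is a unique small solution $(u,\lambda)$ of
\begin{equation}\label{eq:reduced}
2(H_{\Sigma_u}-1)=\sum w_i(\lambda_i)
\end{equation}
satisfying (a) and (b), where $\Sigma_u$ is the normal graph of $u$. It is $\Gamma$-invariant, depends continuously on the configuration, and satisfies
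\[
\|u\|_2+\max|\lambda_i-(\xi_i,\varphi_i)|\leq C\delta^2 .
\]

For $0\leq i\leq N_h$, let $F_i$ be the Euclidean force, in the chart $E_{c_i}$, of the curve of $\Sigma_u$ lying over the $i$-th neck. Then $F_i=f_i+O(\delta^2)$. Let $G_i$ be the Euclidean integral of $\frac1{2\pi}w_i(\lambda_i)\nu$ over the $i$-th cell of $\Sigma_u$ in the same chart. By Lemma~\ref{lem:unduloid}(1),
\begin{equation}\label{eq:G}
G_i=\lambda_i''+O(\delta)\,|\lambda_i| .
\end{equation}
On a cell, the Euclidean and Riemannian mean curvatures differ by $O(\rho^2)$. Passing to the next chart changes the force by $O(\rho^2)$, apart from parallel transport. So \eqref{eq:stokes} and \eqref{eq:reduced} give
\[
P^{-1}F_{i+1}-F_i=G_i+r_i,\qquad r_i=O(\rho^2).
\]
Define $A_i=\xi_i-\lambda_i'$ and $B_i=F_i-f_i$. We call $(A,B,r)$ the \emph{errors} of the configuration. For a constant $C_1$ they satisfy
\begin{equation}\label{eq:box}
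|A_i|\leq C_1\delta^2,\qquad|B_i|\leq C_1\delta^2,\qquad|r_i|\leq C_1\rho^2 .
\end{equation}
Suppose that a configuration and its own errors satisfy, on every cell,
\begin{equation}\label{eq:recursion}
c_{i+1}=E_{c_i}\big(\per(f_i)+A_i\big),\qquad f_{i+1}+B_{i+1}=P(f_i+B_i+r_i).
\end{equation}
Then $\lambda_i'=0$ and $G_i=0$, so $\lambda_i=0$ by \eqref{eq:G}. Thus $\Sigma_u$ has mean curvature $1$, and it is smooth by elliptic regularity.

\medskip

\noindent\textbf{Step 5.} We solve the finite system.

Let $\mathcal B$ be the closed $\delta$-ball about $\zeta^0$ in a chart of $\mathcal Z$. Let $\mathcal E$ be the compact convex set of $\Gamma$-invariant families $\mathbf e=(A,B,r)$ satisfying \eqref{eq:box}, whose entries for a half-edge starting at $v$ lie in $T_vX$. Given $(\zeta,\mathbf e)\in\mathcal B\times\mathcal E$, define beads along each half-edge by the recursion \eqref{eq:recursion}, starting from the first bead. The entries of $\mathbf e$ are moved by parallel transport along the broken geodesic $v,p_v,c_0,c_1,\dots$.

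In this parallel frame the second recursion telescopes:
\[
f_i=f_h+B_0-B_i+\sum_{j<i}r_j=f_h+O(\delta^2),
\]
because $N_h\rho^2=O(\rho)$. In the original metric, each step from $c_i$ to $c_{i+1}$ is therefore $\rho\,(\per(f_h)+O(\delta^2))$ in the parallel frame. The initial segment from $p_v$ to $c_0$ has length $O(\rho R)$, and $N_h\rho=L_e+O(\rho)$. By Gr\"onwall's inequality on the frame bundle, the last bead is within $O(\delta^2)$ of the pair $(q_h,k_h)$ of \textbf{Step~1}. So the defect of the last beads is a continuous function
\begin{equation}\label{eq:defect}
\cC(\zeta,\mathbf e)=\cC_0(\zeta)+O(\delta^2)=\Lambda(\zeta-\zeta^0)+O(\delta^2).
\end{equation}

On the closed set $\{\cC=0\}$ the beads form a configuration, since their mismatches are $O(\delta^2)$. Transporting its errors back to the vertices gives a continuous map $\{\cC=0\}\to\mathcal E$. By Tietze's theorem this extends to a continuous map $\Theta:\mathcal B\times\mathcal E\to\mathcal E$. By \eqref{eq:defect}, for small $\delta$ the map
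\[
(\zeta,\mathbf e)\longmapsto\big(\zeta-\Lambda^{-1}\cC(\zeta,\mathbf e),\ \Theta(\zeta,\mathbf e)\big)
\]
sends $\mathcal B\times\mathcal E$ into itself. Brouwer's theorem gives a fixed point. There $\cC=0$, so the beads form a configuration, and $\mathbf e$ is its own family of errors. By \textbf{Step~4}, $\Sigma_u$ has mean curvature $H$ in the original metric.

\medskip

\noindent\textbf{Step 6.} We verify embeddedness and compute the genus.

As $\delta\to0$, the broken geodesics $p_v,c_0,\dots,c_{N_h}$ converge to the half-edges of $\cN$, and their directions converge uniformly. Their union is thus a uniformly bi-Lipschitz copy of the embedded graph $\cN$. In the rescaled metric, $\Sigma_u$ lies within a bounded distance of this copy. So two points of $\Sigma_u$ with the same image in $X$ are a bounded intrinsic distance apart. But on intrinsic balls of bounded radius, $\Sigma_u$ is $C^2$-close to a piece of some $M^0_v$ or of an unduloid, and these are embedded. Hence $\Sigma_u$ is embedded for small $\delta$.

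The surface consists of $n_V$ pairs of pants joined by annuli. Its genus is therefore $1+n_V/2=n_E-n_V+1$, the first Betti number of $\cN$. Finally, the construction works for every small $\delta$ and every $\rho\leq\rho_0(\delta)$. Letting $\delta\to0$ slowly as $H\to\infty$ gives the surfaces $\Sigma_H$.
\end{proof}

\section{Rigid nets in a hemisphere}\label{sec:nets}

We now produce the nets. Throughout this section $\tau^2<\frac12$, and $r_c\in(0,\frac\pi2)$ is defined by
\[
\sin^2r_c=\frac1{2(1-\tau^2)}.
\]
This is the critical value $a_c$ of \cite[Proposition~5.1]{LM26}. Fix $n\geq2$, put $\phi=\pi/n$, and let $\Gamma$ be the dihedral group generated by $\Phi_{2\phi}$ and $\iota$.

\begin{lem}[Arcs near the closed geodesic]\label{lem:arcs}
The circle $\{r=r_c,\ \alpha=0\}$ is a closed geodesic. For $a$ near $r_c$ there is a unique geodesic segment $\mathcal A_a$, close to its arc $|\beta|\leq\phi$, which joins the points $(r,\alpha,\beta)=(a,0,\pm\phi)$. Its endpoints are not conjugate, and its length $\ell(a)$ satisfies
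\[
\ell'(r_c)=0,\qquad\ell''(r_c)<0 .
\]
For $a\neq r_c$, the function $r-r_c$ has the sign of $a-r_c$ along all of $\mathcal A_a$.
\end{lem}

\begin{proof}
Put $\mu=\tau^{-2}-1>0$. The dual metric is $p_r^2+p_\alpha^2/c^2+p_\beta^2/s^2+\mu(p_\alpha+p_\beta)^2$. So along a geodesic, $p_\alpha$ and $p_\beta$ are constant and
\[
\ddot r=-p_\alpha^2\frac s{c^3}+p_\beta^2\frac c{s^3},\qquad
\dot\alpha=\frac{p_\alpha}{c^2}+\mu(p_\alpha+p_\beta),\qquad
\dot\beta=\frac{p_\beta}{s^2}+\mu(p_\alpha+p_\beta).
\]
At $r=r_c$ we have $\mu(s^2-c^2)=1$. Hence $r=r_c$, $\alpha=0$, $\beta=t$ is a solution, with $p_\alpha=-c^2/2$ and $p_\beta=s^2/2$.

Let $x\in\R$, $y\in\R^2$ and $\Pi\in\R^2$ be the variations of $r$, $(\alpha,\beta)$ and $(p_\alpha,p_\beta)$ along this solution. With $q=(s/c,\,c/s)$, the linearized equations are
\[
\ddot x=-(x-q\cdot\Pi),\qquad
\dot y=K\Pi-(x-q\cdot\Pi)\,q,\qquad
K=\begin{pmatrix}\mu+1&\mu-1\\ \mu-1&\mu+1\end{pmatrix}.
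\]
The matrix $K$ is positive definite. We have $x=q\cdot\Pi+a_1\cos t+a_2\sin t$ for constants $a_1,a_2$.

Impose the boundary conditions $x(\pm\phi)=x_0$ and $y(\pm\phi)=0$. The first gives $a_2=0$. Integrating the equation for $y$ gives $\Pi=a_1\frac{\sin\phi}\phi K^{-1}q$. Therefore
\begin{equation}\label{eq:radial}
x(t)=a_1\Big(\cos t+\frac{\sin\phi}\phi\,q\cdot K^{-1}q\Big).
\end{equation}
Since $\phi\leq\pi/2$, the bracket is positive on $[-\phi,\phi]$. If $x_0=0$, then $a_1=0$ and the Jacobi field vanishes. So the endpoints are not conjugate, and the implicit function theorem provides $\mathcal A_a$.

For $x_0=1$ we get $a_1>0$. Then $x>0$ on $[-\phi,\phi]$, which gives the assertion about signs. By uniqueness, $\mathcal A_a$ is invariant under $\iota$. The first variation formula now reads $\ell'(a)=2\dot r(\phi)/|\dot{\mathcal A}_a|$. It vanishes at $r_c$, and its derivative there has the sign of $\dot x(\phi)=-a_1\sin\phi<0$.
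\end{proof}

\begin{prop}[Ladders and theta graphs]\label{prop:nets}
For every $g\geq2$, the hemisphere $\{\operatorname{Re}z>0\}$ contains infinitely many pairwise non-congruent rigid balanced nets with first Betti number $g$.
\end{prop}

\begin{proof}
Let $\mathcal P_a$ be the union of the $n$ images of $\mathcal A_a$ under the powers of $\Phi_{2\phi}$. For $a$ near $r_c$, the coordinate $\beta$ is strictly monotone along it, so $\mathcal P_a$ is an embedded geodesic polygon. Its vertices lie on the radial geodesics $\{\alpha=0,\ \beta=(2j+1)\phi\}$.

Each vertex is fixed by an involution in $\Gamma$, which acts as the rotation by $\pi$ about the radial geodesic and exchanges the two adjacent sides. Hence the two unit vectors pointing along these sides have a radial sum. By the first variation formula, this sum is
\begin{equation}\label{eq:pull}
-\ell'(a)\,\partial_r .
\end{equation}
Choose $a_-<r_c<a_+$ close to $r_c$. By Lemma~\ref{lem:arcs}, $\ell'(a_-)>0>\ell'(a_+)$, and the polygons $\mathcal P_{a_-}$ and $\mathcal P_{a_+}$ are disjoint.

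\textbf{Case 1.} Let $g\geq3$ and take $n=g-1$. Join the corresponding vertices of $\mathcal P_{a_-}$ and $\mathcal P_{a_+}$ by $n$ radial segments. These are short, so their endpoints are not conjugate. The resulting embedded graph has $2n$ vertices and $3n$ edges, so its first Betti number is $g$. Give the radial edges weight $1$, and the sides of $\mathcal P_{a_\pm}$ weight $1/|\ell'(a_\pm)|$. By \eqref{eq:pull}, every vertex is balanced.

\textbf{Case 2.} Let $g=2$ and take $n=2$. Join the two vertices of $\mathcal P_{a_+}$ by the geodesic $t\mapsto(\cos t,\,i\sin t)$, $|t|\leq a_+$. This geodesic lies on an orbit of a one-parameter subgroup of $\mathrm{U}(2)$. So its endpoints are conjugate only for a discrete set of values of $a_+$, which we avoid. The graph is embedded and has two vertices and three edges. With weight $1$ on the new edge and weight $1/|\ell'(a_+)|$ on the other two, it is balanced by \eqref{eq:pull}.

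In both cases the angles at a vertex are close to $\frac\pi2,\frac\pi2,\pi$. A $\Gamma$-invariant displacement is fixed by the involutions above, so it is radial and amounts to a change of the parameters $a_\pm$ that occur. Since $\ell'(a_\pm)\neq0$, the net is rigid. Along the net, $\alpha$ is close to $0$ and $r<\frac\pi2$, so $\operatorname{Re}z=\cos r\cos\alpha>0$. Finally, the radial edges take infinitely many lengths as $a_+$ varies, while each net has finitely many edges. So there are infinitely many congruence classes.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:rot}}\label{sec:proofs}

It remains to put the pieces together. By Set-up~\ref{setup:berger}, we may work with the metric $g_\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:nets} gives pairwise non-congruent rigid balanced nets $\cN_1,\dots,\cN_k$ with first Betti number $g$ in $\{\operatorname{Re}z>0\}$. By Proposition~\ref{prop:gluing}, for all large $H$ there are closed embedded surfaces $\Sigma_{H,j}$ of genus $g$ and constant mean curvature $H$ which converge to $\cN_j$. The nets are compact and the hemisphere is open, so the surfaces lie in the hemisphere for large $H$.

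Suppose that $\Sigma_{H,i}$ and $\Sigma_{H,j}$ are congruent for a sequence $H\to\infty$. The isometry group is compact, so $\cN_i$ and $\cN_j$ are congruent, and $i=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rot}]
Now $\tau^2\geq\frac12$. Suppose that an immersed rotational CMC torus lies in an open hemisphere, and orient it so that $H\geq0$. By \cite[Lemma~2.5]{LM26}, we may assume that $\operatorname{Re}z>0$ on it. A nontrivial circle action on a torus has no fixed points, so the profile is a closed curve in $\{0<r<\frac\pi2,\ |\alpha|<\frac\pi2\}$.

Put $t=\sin^2r$. By \cite[Proposition~3.1]{LM26}, the derivative of $\alpha$ along the profile is a positive multiple of $e+Ht$, for a constant $e$. It vanishes somewhere, since $\alpha$ is real-valued and periodic. If $H=0$, it vanishes identically, and the profile is radial and not closed. So $H>0$ and $e=-aH$ with $a\in(0,1)$. The same proposition shows that $t$ oscillates between the roots $t_1<a<t_2$ of $Q(t)=t(1-t)-H^2(t-a)^2$, and that each oscillation changes $\alpha$ by
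\[
\Delta\alpha=\frac H\tau\int_{t_1}^{t_2}b(t)\,\frac{t-a}{t(1-t)}\,\frac{dt}{\sqrt{Q(t)}},\qquad b(t)=\sqrt{t-(1-\tau^2)t^2}.
\]

For $t_0\notin[t_1,t_2]$ we have the elementary formula
\[
\int_{t_1}^{t_2}\frac{dt}{|t-t_0|\sqrt{Q(t)}}=\frac\pi{\sqrt{-Q(t_0)}}.
\]
Apply it at $t_0=0$ and $t_0=1$, where $\sqrt{-Q}$ equals $Ha$ and $H(1-a)$ respectively. Since $\frac{t-a}{t(1-t)}=\frac{1-a}{1-t}-\frac at$, the integral defining $\Delta\alpha$ vanishes when $b$ is replaced by a constant. Thus
\[
\Delta\alpha=\frac H\tau\int_{t_1}^{t_2}\frac{\big(b(t)-b(a)\big)(t-a)}{t(1-t)\sqrt{Q(t)}}\,dt .
\]
For $\tau^2\geq\frac12$ the function $b$ is strictly increasing on $(0,1)$. So $\Delta\alpha>0$, which contradicts the periodicity of $\alpha$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We close with two comments on the reach of the construction.

\begin{rem}[Smaller domains]\label{rem:smaller}
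The ladders can be chosen as close as we like to the closed geodesic $\{r=r_c,\ \alpha=0\}$. So every neighbourhood of this one circle contains closed embedded CMC surfaces of every genus $g\geq3$. Using the theta graphs as well, Theorem~\ref{thm:main} holds with the hemisphere replaced by any cap $\{\operatorname{Re}z>b\}$ with $b<\cos r_c$.
\end{rem}

\begin{rem}[The Heisenberg group]\label{rem:nil}
Balanced nets cannot produce counterexamples in $\mathrm{Nil}_3$. In exponential coordinates, the automorphisms $(x,y,z)\mapsto(e^tx,e^ty,e^{2t}z)$ increase the length of every nonzero tangent vector to first order in $t$. Hence no finite net is critical for a weighted length with positive weights.
\end{rem}

\begin{thebibliography}{GKKRS09}

\bibitem[Ale56]{Ale56} A.~D. Alexandrov, \emph{Uniqueness theorems for surfaces in the large. I}, Vestnik Leningrad. Univ. \textbf{11} (1956), 5--17.

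\bibitem[But09]{But09} A.~Butscher, \emph{CMC surfaces in Riemannian manifolds condensing to a compact network of curves}, arXiv:0910.4442.

\bibitem[BM12]{BM12} A.~Butscher and R.~Mazzeo, \emph{CMC hypersurfaces condensing to geodesic segments and rays in Riemannian manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{11} (2012), 653--706.

\bibitem[EM26]{EM26} J.~M. Espinar and P.~Mira, \emph{The isoperimetric problem in the Riemannian Heisenberg $3$-space}, arXiv:2611.08309.

\bibitem[FM10]{FM10} I.~Fern\'andez and P.~Mira, \emph{Constant mean curvature surfaces in $3$-dimensional Thurston geometries}, Proceedings of the International Congress of Mathematicians (Hyderabad, 2010), Vol.~II, 830--861.

\bibitem[GKKRS09]{GKKRS09} K.~Gro\ss e-Brauckmann, N.~J. Korevaar, R.~B. Kusner, J.~Ratzkin, and J.~M. Sullivan, \emph{Coplanar $k$-unduloids are nondegenerate}, Int. Math. Res. Not. (2009), 3391--3416.

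\bibitem[GKS03]{GKS03} K.~Gro\ss e-Brauckmann, R.~B. Kusner, and J.~M. Sullivan, \emph{Triunduloids: embedded constant mean curvature surfaces with three ends and genus zero}, J. Reine Angew. Math. \textbf{564} (2003), 35--61.

\bibitem[JP05]{JP05} M.~Jleli and F.~Pacard, \emph{An end-to-end construction for compact constant mean curvature surfaces}, Pacific J. Math. \textbf{221} (2005), 81--108.

\bibitem[Kap90]{Kap90} N.~Kapouleas, \emph{Complete constant mean curvature surfaces in Euclidean three-space}, Ann. of Math. (2) \textbf{131} (1990), 239--330.

\bibitem[KKS89]{KKS89} N.~J. Korevaar, R.~Kusner, and B.~Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. \textbf{30} (1989), 465--503.

\bibitem[KMP96]{KMP96} R.~Kusner, R.~Mazzeo, and D.~Pollack, \emph{The moduli space of complete embedded constant mean curvature surfaces}, Geom. Funct. Anal. \textbf{6} (1996), 120--137.

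\bibitem[LM26]{LM26} J.~Liu and X.~Ma, \emph{Embedded constant mean curvature tori in hemispheres of Berger spheres}, arXiv:2609.23484.

\bibitem[MMP06]{MMP06} F.~Mahmoudi, R.~Mazzeo, and F.~Pacard, \emph{Constant mean curvature hypersurfaces condensing on a submanifold}, Geom. Funct. Anal. \textbf{16} (2006), 924--958.

\bibitem[MP01]{MP01} R.~Mazzeo and F.~Pacard, \emph{Constant mean curvature surfaces with Delaunay ends}, Comm. Anal. Geom. \textbf{9} (2001), 169--237.

\bibitem[MP05]{MP05} R.~Mazzeo and F.~Pacard, \emph{Foliations by constant mean curvature tubes}, Comm. Anal. Geom. \textbf{13} (2005), 633--670.

\bibitem[Tra20]{Tra20} M.~Traizet, \emph{Construction of constant mean curvature $n$-noids using the DPW method}, J. Reine Angew. Math. \textbf{763} (2020), 223--249.

\end{thebibliography}

\end{document}
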